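\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[The (T)-property and the Mazur-Ulam property]
{A short proof that the (T)-property implies the Mazur-Ulam property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tan and Liu showed that a Banach space with the (T)-property has the
Mazur-Ulam property. We give a short, self-contained proof, which
consists of an averaging argument and the sum of two triangle
inequalities. It uses neither linear functionals nor the Mazur-Ulam
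theorem. The same proof applies to all almost-CL-spaces, with or
without smooth points.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Mazur and Ulam \cite{MU}, an isometry of one real
normed space onto another is affine. Mankiewicz \cite{Ma} found that
the metric of the unit ball already determines the linear structure,
and in 1987 Tingley \cite{Ti} asked whether the unit sphere is enough.

\begin{problem}\label{prob}
Is every isometry from the unit sphere of a Banach space $X$ onto the
unit sphere of a Banach space $Y$ the restriction of a linear isometry
from $X$ onto $Y$?
\end{problem}

\noindent The following terminology comes from Cheng and Dong \cite{CD}.

\begin{definition}
A Banach space $X$ has the \emph{Mazur-Ulam property} (\emph{MUP}) if
the answer to Problem \ref{prob} is affirmative for this $X$ and all $Y$.
\end{definition}

Tan and Liu \cite[Theorem 2.5]{TL} proved that their (T)-property,
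recalled in Definition \ref{def:T}, implies the MUP. They use results
of Liu \cite{Liu} on the images of stars, construct matching functionals
on $X$ and $Y$ by separation, and end with the Mazur-Ulam theorem.
The simplest earlier proof that we know is that of Tan, Huang and Liu
\cite[Proposition 3.1 and Theorem 3.2]{THL}, which covers the larger
class of generalized-lush spaces. For a surjective isometry $T$ between
the spheres, they first obtain
\begin{equation}\label{eq:two}
\|x-\lambda y\|\le\|Tx-\lambda Ty\|
\qquad(\|x\|=\|y\|=1,\ \lambda\ge0)
\end{equation}
by means of supporting functionals. An argument with a chord of the
unit ball then turns \eqref{eq:two} into an equality, so that the
homogeneous extension of $T$ is an isometry, and the Mazur-Ulam theorem
makes this extension linear. Recently a preprint of OpenAI \cite{OA}
has answered Problem \ref{prob} affirmatively for all Banach spaces.
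That proof is much longer, and relies on ultrapowers, Darbo's fixed
point theorem and, again, the Mazur-Ulam theorem.

In this note we prove the theorem of Tan and Liu directly. The point is
to estimate \emph{sums} instead of differences: we show that
\[
\Big\|\sum_i t_ix_i\Big\|\le\Big\|\sum_i t_iTx_i\Big\|
\qquad(\|x_i\|=1,\ t_i\ge0).
\]
This comes from adding two triangle inequalities, and with three terms
it already gives additivity of the homogeneous extension of $T^{-1}$.
Thus the functionals, the reverse inequality and the Mazur-Ulam theorem
all drop out. Apart from Zorn's lemma, no outside result is used.

The idea of comparing a point with nearby points of two opposite faces
is taken from \cite{TL}, and the idea of proving only a one-sided
estimate from \cite{THL}. A different way to avoid the Mazur-Ulam
theorem, once matching functionals have been found, appears in Mori and
Ozawa \cite[Lemma 6]{MO}. Our one lemma is a finite form of the known
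fact that $T$ preserves maximal convex subsets of the sphere
(\cite[Lemma 5.1]{CD}, \cite[Lemma 3.5]{Ta}). We prove it in a few
lines. The average of finitely many points takes the place of a point
whose star is an entire face, a device that goes back to \cite{Ti,CD}.

All spaces below are real and nonzero. We write $B_X$ and $S_X$ for the
closed unit ball and the unit sphere of $X$, and $\co$ for the convex
hull. The \emph{star} of $x\in S_X$ is
$\St(x)=\{y\in S_X:\|x+y\|=2\}$; clearly $\St(-x)=-\St(x)$. A
\emph{maximal convex subset} of $S_X$ is one that is maximal under
inclusion. By Zorn's lemma, every nonempty convex subset of $S_X$ lies
in such a set.

\begin{definition}
A Banach space $X$ is an \emph{almost-CL-space} if
$B_X=\overline{\co}(F\cup-F)$ whenever $F$ is a maximal convex subset
of $S_X$.
\end{definition}

\section{Main Results}

We begin with the property introduced in \cite{TL}.

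\begin{definition}\label{def:T}
A Banach space $X$ has the \emph{(T)-property} if some family
$(x_\gamma)_{\gamma\in\Gamma}$ in $S_X$ satisfies the following.
\begin{enumerate}
\item[(i)] Each $\St(x_\gamma)$ is a maximal convex subset of $S_X$.
\item[(ii)] The sets $\St(x_\gamma)$ cover $S_X$.
\item[(iii)] Given $x\in S_X$, $\gamma\in\Gamma$ and $\varepsilon>0$,
one can find $x^+\in\St(x_\gamma)$ and $x^-\in\St(-x_\gamma)$ with
$\|x-x^+\|+\|x-x^-\|\le2+\varepsilon$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:basic}
Two elementary facts about a unit sphere $S$ will be needed.
\begin{enumerate}
\item[(a)] If $z_1,\dots,z_n$ lie in a convex subset of $S$ and
$t_i\ge0$, then $\|\sum t_iz_i\|=\sum t_i$, because convex combinations
of the $z_i$ have norm one.
\item[(b)] If $y,z\in S$ and $\|y+z\|=2$, then the segment $[y,z]$ lies
in $S$. Indeed, the norm is convex and at most $1$ on $[y,z]$, and it
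equals $1$ at the midpoint.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem}
Let $T:S_X\to S_Y$ be a surjective isometry. If $u_1,\dots,u_n$ lie in
a convex subset of $S_X$, then $Tu_1,\dots,Tu_n$ lie in a convex subset
of $S_Y$.
\end{lemma}

\begin{proof}
Put $m=\frac1n\sum u_i\in S_X$, and let $C$ be a maximal convex subset
of $S_Y$ containing $Tm$. For $y\in C$ and $x=T^{-1}(-y)$ we have
\[
2=\|Tm+y\|=\|m-x\|\le\frac1n\sum_{i}\|u_i-x\|
=\frac1n\sum_{i}\|Tu_i+y\|.
\]
Hence $\|Tu_i+y\|=2$ for each $i$, and $[Tu_i,y]\subset S_Y$ by (b).
As $y$ runs over $C$, these segments fill $\co(C\cup\{Tu_i\})$, so
$Tu_i\in C$ by maximality.
\end{proof}

We can now prove the theorem of Tan and Liu.

\begin{theorem}\label{thm}
Suppose that $X$ is a Banach space with the (T)-property and $Y$ is any
Banach space. Then every surjective isometry $T:S_X\to S_Y$ extends to
a linear isometry of $X$ onto $Y$.
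\end{theorem}

\begin{proof}
We claim that for $x_1,\dots,x_n\in S_X$ and $t_1,\dots,t_n\ge0$,
\begin{equation}\label{eq:key}
\Big\|\sum t_ix_i\Big\|\le\Big\|\sum t_iTx_i\Big\|.
\end{equation}
Write $w=\sum t_ix_i$ and $t=\sum t_i$; we may assume that $w\ne0$. By
(i) and (ii), $w/\|w\|$ belongs to a convex set $F=\St(x_\gamma)$. Given
$\varepsilon>0$, use (iii) to choose $u_i,v_i\in F$ with
$\|x_i-u_i\|+\|x_i+v_i\|\le2+\varepsilon$. Applying (a) first in $F$ and
then, by Lemma \ref{lem}, to the points $Tu_i$, we get
\begin{align*}
\|w\|+t&=\Big\|w+\sum t_iv_i\Big\|\le\sum t_i\|x_i+v_i\|,\\
t&=\Big\|\sum t_iTu_i\Big\|
\le\Big\|\sum t_iTx_i\Big\|+\sum t_i\|x_i-u_i\|.
\end{align*}
Adding the two lines gives $\|w\|\le\|\sum t_iTx_i\|+\varepsilon t$,
which proves \eqref{eq:key}.

Define $L:Y\to X$ by $L(sy)=sT^{-1}y$ for $y\in S_Y$ and $s\ge0$. This
is a positively homogeneous, norm-preserving bijection, and
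\eqref{eq:key} says that $\|\sum Ly_i\|\le\|\sum y_i\|$ for all
$y_1,\dots,y_n\in Y$. Consequently, for $y,z\in Y$,
\[
Ly+L(-y)=0\qquad\text{and}\qquad Ly+Lz+L(-y-z)=0.
\]
So $L$ is odd and additive, hence linear, and $L^{-1}$ is the required
extension.
\end{proof}

\begin{remark}\label{rem:general}
The proof does not use completeness, nor the fact that $F$ is a star.
It works for any normed spaces $X$ and $Y$, provided that $S_X$ is
covered by convex subsets $F$ such that
\begin{equation}\label{eq:plump}
\inf_{u,v\in F}\big(\|x-u\|+\|x+v\|\big)\le2
\qquad\text{for all }x\in S_X.
\end{equation}
When the infimum is attained, these are the plump sets of Kadets and
Zavarzina \cite{KZ}. Banach spaces with such a cover are
generalized-lush, so their MUP is known from \cite{THL}; what is new
here is the proof.
\end{remark}

In \cite{TL} the application to almost-CL-spaces required smooth
points, an assumption later removed in \cite{THL}. Remark
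\ref{rem:general} gives the unrestricted statement at once.

\begin{corollary}
All almost-CL-spaces have the MUP.
\end{corollary}

\begin{proof}
The maximal convex subsets $F$ of $S_X$ cover $S_X$, so it suffices to
check \eqref{eq:plump} for each of them. Given $x\in S_X$ and
$\varepsilon>0$, choose $u,v\in F$ and $\lambda\in[0,1]$ such that
$z=\lambda u-(1-\lambda)v$ satisfies $\|x-z\|<\varepsilon$. Since
$\|z-u\|+\|z+v\|=\|u+v\|=2$, we obtain
$\|x-u\|+\|x+v\|<2+2\varepsilon$.
\end{proof}

The hexagonal space considered in \cite{TL} is covered as well.

\begin{example}
The plane with the norm
$\|(\xi,\eta)\|=\max\{|\eta|,\,|\xi|+|\eta|/2\}$ has the MUP. Its unit
sphere is the hexagon with vertices $(\pm1,0)$ and $(\pm\frac12,\pm1)$,
and each side has length one. Let $F$ be a side. If $x\in\pm F$, then
\eqref{eq:plump} holds with $u=v=\pm x$. Any other point of the sphere
lies on a path of two sides joining a point $u\in F$ to a point
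$-v\in-F$, and so $\|x-u\|+\|x+v\|\le2$.
\end{example}

\end{document}
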